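\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\stat}[2]{\bigskip\noindent\textbf{#1 .-} {\itshape #2}\bigskip}
\begin{document}

\title{Polynomial energy decay for Maxwell's equations with Ohm's law\\ in almost every cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract .-} We deform the wall of a cavity by an arbitrarily small random field of class $C^k$. We prove that, almost surely, every conductivity which is bounded from below on some open set gives a polynomial energy decay for Maxwell's equations with Ohm's law. No assumption is made on the trapped rays.

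\section{Introduction}

A conductor placed in a closed cavity turns electromagnetic energy into heat, and one wants to know how fast this happens.

\bigskip

Let $\Omega$ be a bounded domain of $\R^3$ whose boundary, called the wall, is connected and has outward unit normal $\nu$. We normalize the permittivity and the permeability to one. The electric and magnetic fields solve
\begin{equation}
\left\{
\begin{array}{rl}
\partial_tE-\curl H+\sigma E=0 & \quad\text{in }\Omega\times[0,+\infty)\\
\partial_tH+\curl E=0,\quad \dv H=0 & \quad\text{in }\Omega\times[0,+\infty)\\
E\times\nu=0,\quad H\cdot\nu=0 & \quad\text{on }\partial\Omega\times[0,+\infty)\\
(E,H)(\cdot,0)=(E_o,H_o) & \quad\text{in }\Omega .
\end{array}\right. \tag{1.1}
\end{equation}
About the conductivity we only suppose that
\begin{equation}
\sigma\in L^\infty(\Omega),\qquad\sigma\geq0,\qquad\sigma\geq constant>0\ \text{ on a non-empty open set }\omega\subset\Omega. \tag{1.2}
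\end{equation}

When $\omega$ satisfies the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR} and $\sigma$ vanishes outside $\omega$, exponential decay was obtained by Phung \cite{P1} under some conditions on the shape of $\omega$. When some rays never meet $\omega$, the decay of regular solutions can be very slow. For the scalar wave equation the general rate is logarithmic, and Lebeau \cite{L} showed that it cannot be improved. Better rates are known in particular geometries: partially rectangular domains \cite{BH}, \cite{P2}, flat tori \cite{AL}, surfaces of negative curvature \cite{DJN}. For the system (1.1), Phung \cite{P3} proved a polynomial decay on partially cubic domains, where the only trapped rays bounce between two parallel plates. That paper is our starting point. Later results on strong, polynomial and semi-uniform stability are in \cite{NS}, \cite{W}. The known examples of polynomial decay all rest on a precise knowledge of the rays or of the eigenfunctions.

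\bigskip

We show here that polynomial decay is the rule. Take any smooth cavity with a connected wall and any integer $k$, and deform the wall by a Gaussian field of finite regularity, as small as we wish in $C^k$. Then almost surely the energy decays polynomially for all conductivities satisfying (1.2) at once. The set $\omega$ may be tiny, far from the wall and hidden from most of the cavity. Stable periodic rays and whispering galleries are allowed. The reason is spectral: almost surely the eigenfrequencies are simple and polynomially separated, and each open set carries at least a polynomial share of the energy of each eigenmode.

\bigskip

The physical idea is an old one: a slightly rough wall scatters a little light in every direction (Rice \cite{R}). The difficulty is to exclude cancellations, for all the eigenmodes and after several scatterings. We prove that if a sequence of modes is smaller than any power of the frequency near a point of the wall, then the same holds near any point of the wall which sees the first one.

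Several tools come from earlier work. Domain variations were used by Micheletti \cite{M} and Uhlenbeck \cite{U} to get qualitative generic properties of eigenfunctions, and by Hassell \cite{H} to get high frequency information for almost every stadium. Shape derivatives for Maxwell's equations are studied in \cite{LZ}. Polynomial resolvent bounds under arbitrary trapping were obtained in \cite{LSW} by removing a small set of frequencies, whereas energy decay requires all the frequencies. We use the complex source beam of Deschamps \cite{D}. Section 7 is a quantitative form of the principle that an overdetermined boundary condition forces the boundary to be smooth \cite{KN}. The passage from spectral to resolvent estimates is the usual one \cite{BZ}, \cite{CPSST}.

\bigskip

Section 2 collects known facts on the Maxwell operator. The results are stated in Section 3. In Section 4 we deduce the energy decay from the spectral estimates. These are proved in Section 5 from three propositions, which are established in Sections 6, 7 and 8. An appendix deals with propagation of smallness.

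\section{The Maxwell operator}

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product, linear in its first argument, and the norm of $L^2$. The letters $c,C$ stand for positive constants which may change from line to line.

\subsection{Spectrum and well-posedness}

For $u=(E,H)=(E_u,H_u)$ we set
\[
\CC u=(\curl H,\curl E),\qquad D(\CC)=\{u\in L^2(\Omega)^6;\ \CC u\in L^2(\Omega)^6,\ E\times\nu_{|\partial\Omega}=0\}.
\]
Green's formula reads
\begin{equation}
\langle\CC u,v\rangle-\langle u,\CC v\rangle=\int_{\partial\Omega}\nu\cdot\left(H_u\times\overline{E_v}+E_u\times\overline{H_v}\right). \tag{2.1.1}
\end{equation}
The operator $\CC$ is real and self-adjoint. Its range is closed, and on this range it has a compact inverse (see \cite{ABDG}). Its non-zero eigenvalues are $\pm\lambda_j$, where $0<\lambda_1\leq\lambda_2\leq\cdots$ and $cj^{1/3}\leq\lambda_j\leq Cj^{1/3}$. We fix real orthonormal eigenmodes $u_j=(E_j,H_j)$ with $\CC u_j=\lambda_ju_j$. The mode associated with $-\lambda_j$ is $(E_j,-H_j)$.

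If $(E,H)$ solves (1.1), then $(E,iH)(t)=e^{-t\MM}(E_o,iH_o)$, where $\MM u=i\CC u+(\sigma E_u,0)$ is m-accretive with domain $D(\CC)$. As in \cite{P3}, we put
\[
\mathcal E(t)=\tfrac12\|(E,H)(t)\|^2,\qquad\mathcal E_1(t)=\tfrac12\|\partial_t(E,H)(t)\|^2 .
\]

\subsection{Regularity}

Suppose that the wall is of class $C^\alpha$, where $\alpha>4$ is not an integer. We call $u$ a \emph{solution of frequency $\lambda>0$ in an open set} $V\subset\R^3$ if $\CC u=\lambda u$ in $\Omega\cap V$ and $E\times\nu=0$ on $\partial\Omega\cap V$. Then $\dv E=\dv H=0$, $H\cdot\nu=0$ on $\partial\Omega\cap V$, and $(\Delta+\lambda^2)u=0$. If $\lambda\geq1$ and $B(x_o,2/\lambda)\subset V$, then $v(x)=u(x_o+x/\lambda)$ satisfies, on the rescaled domain,
\begin{equation}
\|v\|_{C^{\alpha-1}(|x|<1)}\leq C\|v\|_{L^2(|x|<2)} . \tag{2.2.1}
\end{equation}
This is the Schauder estimate for Maxwell's equations. After flattening the wall, the coefficients are of class $C^{\alpha-1}$, and the Helmholtz decomposition reduces it to the scalar Dirichlet and Neumann problems (see \cite{A}).

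\subsection{Variation of the domain}

Let $F:\Omega_o\to\Omega$ be an orientation preserving diffeomorphism. We pull back both fields by $F^*E=DF^T(E\circ F)$. Then $\CC u=\lambda u$ becomes
\begin{equation}
\CC(F^*u)=\lambda\,\sa\,F^*u,\qquad\sa=(\det DF)(DF^TDF)^{-1}. \tag{2.3.1}
\end{equation}
The boundary condition is preserved, and $\langle u,v\rangle=\langle\sa F^*u,F^*v\rangle$. When $F=id+tZ$, the derivative of $\sa$ at $t=0$ is
\[
S_Z=(\dv Z)I-DZ-DZ^T .
\]
For real fields $u=(E,H)$ and $u'=(E',H')$ we define, on the wall,
\[
Q(u,u')=H\cdot H'-E\cdot E' .
\]
If $u$ and $u'$ are solutions of frequencies $\lambda$ and $\mu$ near the support of $Z$, we have the Hadamard identity
\begin{equation}
\langle S_Zu,u'\rangle=\int_{\partial\Omega}(Z\cdot\nu)\,Q(u,u')-(\mu-\lambda)\int_\Omega Z\cdot(E\times H'+H\times E'). \tag{2.3.2}
\end{equation}
Indeed, $S_ZE\cdot E'$ is the contraction of $DZ$ with the tensor $(E\cdot E')I-E\otimes E'-E'\otimes E$, whose divergence is $E\times\curl E'+E'\times\curl E$. The same holds for $H$, and we integrate by parts.

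\section{Geometric setting and main result}

Let $\Omega_o$ be a bounded domain of $\R^3$ with a connected $C^\infty$ boundary. After a dilation, $\overline{\Omega_o}\subset(-\pi,\pi)^3$. Fix an integer $K\geq6$. Let $H^K$ be the Sobolev space of $2\pi$-periodic real vector fields on $\R^3$, and let $(e_i)_{i\geq1}$ be its orthonormal basis of trigonometric monomials, ordered by increasing frequency. For any amplitude $\tau>0$ we consider the random field
\begin{equation}
X=\tau\sum_{i\geq1}g_ie_i, \tag{3.1}
\end{equation}
where the $g_i$ are independent standard Gaussian variables. It is classical that $X$ is almost surely of class $C^\beta$ for all $\beta<K-3/2$. From now on
\[
\alpha=K-\tfrac32-\tfrac18 .
\]
On the event $\OO=\{\sup|DX|<1\}$, whose probability tends to one as $\tau\to0$, the map $F=id+X$ is a diffeomorphism of $\R^3$. Our cavity is
\[
\Omega=F(\Omega_o).
\]

\stat{Theorem 3.1}{For almost every $X\in\OO$, the cavity $\Omega$ has the following property. For every $\sigma$ satisfying (1.2) there exist $C,\gamma>0$ such that
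\begin{equation}
\mathcal E(t)\leq\frac{C}{t^\gamma}\left(\mathcal E(0)+\mathcal E_1(0)+\|J\|^2\right)\qquad\forall t>0 \tag{3.2}
\end{equation}
for every solution of (1.1) whose data $(E_o,H_o)\in D(\CC)$ satisfy
\begin{equation}
\dv E_o=\dv(\sqrt\sigma J),\qquad H_o=\curl\mathcal A,\qquad\mathcal A\times\nu_{|\partial\Omega}=0 \tag{3.3}
\end{equation}
for some $J,\mathcal A\in L^2(\Omega)^3$. The exponent $\gamma$ depends only on $\Omega$ and $\omega$.}

It is a consequence of the following result on the undamped cavity.

\stat{Theorem 3.2}{For almost every $X\in\OO$, the cavity $\Omega$ has the following two properties. There exist $c,N>0$ such that
\begin{equation}
\lambda_{j+1}-\lambda_j\geq c\lambda_j^{-N}\qquad\forall j\geq1. \tag{3.4}
\end{equation}
For every non-empty open set $\omega\subset\Omega$ there exist $c,N>0$ such that
\begin{equation}
\|E_j\|_{L^2(\omega)}\geq c\lambda_j^{-N}\qquad\forall j\geq1. \tag{3.5}
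\end{equation}}

\noindent\textbf{Remark 3.3 .-} Condition (3.3) rules out the static fields. With $J=0$ it allows every charge-free $E_o$. If $\Omega$ is simply connected, the condition on $H_o$ only says that $\dv H_o=0$ and $H_o\cdot\nu=0$. Suppose moreover, as in \cite{P3}, that $\sigma$ vanishes outside $\overline\omega$ and that $\Omega\setminus\overline\omega$ is Lipschitz. The fields $E_o$ considered there are curls of $H^1$ potentials on $\Omega\setminus\overline\omega$. Extending the potential to $\Omega$, we see that they satisfy (3.3) with $\|J\|\leq C\|E_o\|$. Then (3.2) is the estimate of \cite[Theorem 3.1]{P3}.

\bigskip

\noindent\textbf{Remark 3.4 .-} The exceptional set cannot be removed. In a ball, the whispering gallery modes are exponentially small on compact subsets, so (3.2) fails for every compactly supported $\sigma$. Our result says nothing about one given cavity, and our proof gives no useful value of $\gamma$.

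\section{Proof of the main result}

We admit Theorem 3.2 until Section 5. Take $N\geq1$ such that (3.4) and (3.5) hold. We claim that for every real $s\neq0$ and every $u\in D(\CC)$,
\begin{equation}
\|u\|\leq C\left(|s|^{-1}+|s|^{2N}\right)\left(\|(\CC-s)u\|+\|\sqrt\sigma E_u\|\right). \tag{4.1}
\end{equation}
This is clear if the point of the spectrum of $\CC$ nearest to $s$ is $0$. Otherwise this point is some $\pm\lambda_j$ with $\lambda_j\leq2|s|$. Let $\Pi$ be the corresponding projection, which has rank one. By (3.4) and (3.5),
\[
\|u-\Pi u\|\leq C|s|^N\|(\CC-s)u\|,\qquad\|\Pi u\|\leq C|s|^N\left(\|E_u\|_{L^2(\omega)}+\|u-\Pi u\|\right),
\]
and (4.1) follows.

If $(\MM-is)u=f$, then $\|\sqrt\sigma E_u\|^2\leq\|f\|\|u\|$ and $\|(\CC-s)u\|\leq\|f\|+C\|\sqrt\sigma E_u\|$. The same holds for the adjoint. Hence $\MM-is$ is invertible for $s\neq0$, and
\[
\|(\MM-is)^{-1}\|\leq C\left(|s|^{-2}+|s|^{4N}\right).
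\]
We now use \cite[Theorem 8.4]{BCT}. It concerns a bounded semigroup $e^{-t\MM}$ on a Hilbert space such that the spectrum of $\MM$ meets $i\R$ only at $0$. If the resolvent on $i\R$ is $O(|s|^{-a})$ near zero and $O(|s|^b)$ at infinity, with $a\geq1$ and $b>0$, then $\|e^{-t\MM}\MM(1+\MM)^{-2}\|=O(t^{-1/\max(a,b)})$. Therefore
\begin{equation}
\|e^{-t\MM}\MM z\|\leq Ct^{-1/(4N)}\|z\|_{D(\MM^2)}\qquad\forall t\geq1. \tag{4.2}
\end{equation}

Let $u_o=(E_o,iH_o)$ with $\|u_o\|_{D(\MM)}+\|J\|\leq1$. Since the wall is connected, every divergence free field is a curl. So (3.3) gives $u_o=\CC v+(\sqrt\sigma J,0)$ with $v\in D(\CC)$ and $\|v\|\leq C$, that is,
\[
u_o=-i\MM v+(\sqrt\sigma J',0),\qquad\|J'\|\leq C .
\]
By duality, the energy identity for the adjoint semigroup gives $\|\int_0^Te^{-s\MM}(\sqrt\sigma J',0)\,ds\|\leq\sqrt T\|J'\|$. For $T\geq1$ we write
\[
u_o=\frac1T\int_0^Te^{-s\MM}u_o\,ds+\MM z,\qquad z=\int_0^T\left(1-\frac sT\right)e^{-s\MM}u_o\,ds .
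\]
The first term has norm at most $CT^{-1/2}$, and $\|z\|_{D(\MM^2)}\leq CT$. By (4.2),
\[
\|e^{-t\MM}u_o\|\leq C\left(T^{-1/2}+Tt^{-1/(4N)}\right).
\]
The choice $T=t^{1/(6N)}$ gives (3.2) with $\gamma=1/(6N)$.

\section{Proof of Theorem 3.2}

Let $j$ tend to infinity in an infinite set of integers. A quantity depending on $j$ is \emph{negligible} if it is $O(j^{-N})$ for every $N$, and \emph{tempered} if it is $O(j^N)$ for some $N$. By (2.2.1), $\|u_j\|_{C^{\alpha-1}}$ is tempered.

For $Y\in H^K$ we always write $Z=Y\circ F^{-1}$. Replacing $X$ by $X+tY$ replaces $\Omega$ by $(id+tZ)(\Omega)$. When $\lambda_j$ is simple, let $\dot\lambda_j$ and $\dot u_j\in D(\CC)$ be the derivatives at $t=0$ of the eigenvalue and of the normalized mode, pulled back to $\Omega$. By (2.3.1),
\begin{equation}
(\CC-\lambda_j)\dot u_j=\dot\lambda_ju_j+\lambda_jS_Zu_j . \tag{5.1}
\end{equation}
With each ball $B$ of rational center and radius we associate two continuous seminorms on $D(\CC)$:
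\[
p_B(v)=\|F^*v\|_{L^2(B\cap\Omega_o)},\qquad
p'_B(v)=\sup_{\psi\in C^1_c(B)^3,\ \|\psi\|_{H^1}\leq1}\left|\int_{\partial\Omega_o}\nu\cdot(F^*H_v\times\psi)\right| .
\]

We need three results. The first one says that, almost surely, a negligible spectral quantity has negligible shape derivatives.

\stat{Proposition 5.1}{For almost every $X\in\OO$ the following holds along every infinite set of indices, uniformly for $\|Y\|_{H^K}\leq1$.

(i) If $\lambda_{j+1}-\lambda_j$ is negligible, then so are
\[
\langle S_Zu_j,u_{j+1}\rangle\quad\text{and}\quad\langle S_Zu_j,u_j\rangle-\langle S_Zu_{j+1},u_{j+1}\rangle .
\]
These two quantities vanish for every $j$ such that $\lambda_j=\lambda_{j+1}$.

(ii) Suppose that (3.4) holds. Then $\dot\lambda_j$ and $\|\dot u_j\|$ are tempered. If $p$ is one of the above seminorms and $p(u_j)$ is negligible, then $p(\dot u_j)$ is negligible.}

The form $Q$ is indefinite. The second result says that this does no harm on our random wall.

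\stat{Proposition 5.2}{For almost every $X\in\OO$ and all bounded open sets $V\Subset V'\subset\R^3$ there exist $C,c>0$ with the following property. Let $u=(E,H)$ be real and satisfy $\dv E=\dv H=0$ in $\Omega\cap V'$, $E\times\nu=0$ and $H\cdot\nu=0$ on $\partial\Omega\cap V'$, and $\|u\|_{C^{\alpha-1}}+\|\CC u\|_{C^{\alpha-1}}\leq1$ on $\Omega\cap V'$. Let $u'=(E',H')$ satisfy the same conditions. Then
\begin{equation}
\sup_{\partial\Omega\cap V}|H|\,|H'|\leq C\Big(\sup_{\partial\Omega\cap V'}|Q(u,u')|\Big)^c . \tag{5.2}
\end{equation}}

The third result is deterministic. Two solutions which are not too small in the same ball of radius $O(\lambda^{-1}\log\lambda)$ are not too small at a common point of the wall.

\stat{Proposition 5.3}{Let $\Omega$ be of class $C^\alpha$, and let $a,A\geq1$ and $\rho_o>0$. There exists $b>0$ such that the following holds for $\lambda$ large enough, with $R=A\lambda^{-1}\log\lambda$. Let $z\in\partial\Omega$, and let $u,w$ be real solutions in $B(z,\rho_o)$, with frequencies in $[\lambda,\lambda+1]$ and $|u|,|w|\leq1$. Suppose that
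\[
|H_u(z)|\geq\lambda^{-a}\quad\text{and}\quad|w(x_*)|\geq\lambda^{-a}
\]
for some $x_*\in\Omega$ with $|x_*-z|\leq aR$ and $\operatorname{dist}(x_*,\partial\Omega)\geq R/a$. Then $|H_u|\,|H_w|\geq\lambda^{-b}$ at some point of $\partial\Omega\cap B(z,3R)$.}

Their proofs are postponed to Sections 6, 7 and 8. In the rest of this section we fix $X\in\OO\cap C^\alpha$ for which the conclusions of Propositions 5.1 and 5.2 hold.

\subsection{Separation of the eigenvalues}

We begin with two observations.

\stat{Lemma 5.4}{(i) The quantity $\sup_{\partial\Omega}|H_j|$ never vanishes, and it is not negligible along any infinite set.

(ii) Let $V\Subset V'$, and let $f_j$ be tempered in $C^1(\partial\Omega\cap V')$. Suppose that $\int_{\partial\Omega}(Z\cdot\nu)f_j$ is negligible, uniformly for those $Y$ with $\|Y\|_{H^K}\leq1$ such that $Z_{|\overline\Omega}$ is supported in $V'$. Then $\sup_{\partial\Omega\cap V}|f_j|$ is negligible.}

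Proof .- (i) With $Z(x)=x$, the identity (2.3.2) gives $1=\int_{\partial\Omega}(x\cdot\nu)Q(u_j,u_j)$. On the wall, $E_j=\lambda_j^{-1}(\nu\cdot\curl H_j)\nu$ involves only tangential derivatives of $H_j$. By interpolation, $E_j$ is negligible (or zero) on the wall as soon as $H_j$ is. This is incompatible with the identity.

(ii) Let $y\in\partial\Omega\cap V$. Take for $Y$ the vector $\nu(y)$ multiplied by a non-negative bump of radius $r$ centered at $F^{-1}(y)$. We obtain $|f_j(y)|\leq Cr\|f_j\|_{C^1}+r^{-K-2}\delta_j$, with $\delta_j$ negligible. Now choose $r=j^{-N}$ with $N$ arbitrary. This completes the proof.

\bigskip

Suppose that $\lambda_{j+1}-\lambda_j$ is negligible along an infinite set. By Proposition 5.1 (i), (2.3.2) and Lemma 5.4 (ii), the functions
\[
Q(u_j,u_{j+1})\quad\text{and}\quad Q(u_j,u_j)-Q(u_{j+1},u_{j+1})=Q(u_j+u_{j+1},u_j-u_{j+1})
\]
are negligible on the wall. We divide the fields by a power of $\lambda_j$ and apply Proposition 5.2. It shows that $|H_j||H_{j+1}|$ and
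\[
\left||H_j|^2-|H_{j+1}|^2\right|\leq|H_j+H_{j+1}|\,|H_j-H_{j+1}|
\]
are negligible on the wall. Then so is $H_j$, which contradicts Lemma 5.4 (i). The same argument, with ``zero'' in place of ``negligible'', shows that $\lambda_j\neq\lambda_{j+1}$ for every $j$. This proves (3.4).

\subsection{Propagation along a chord}

Suppose that (3.5) fails for some $\omega$. By analyticity no $E_j$ vanishes on $\omega$. So $\|E_j\|_{L^2(\omega)}$ is negligible along an infinite set of indices, which we now fix. Choose a rational ball $B$ with $\omega'=F(B)\Subset\omega$. By the interior estimates for the Helmholtz equation, $p_B(u_j)$ is negligible.

We call a point of the wall \emph{dark} if $H_j$ is uniformly negligible on a neighborhood of this point in $\partial\Omega$. A \emph{chord} is a segment $[y,y']$ whose ends lie on the wall, whose interior lies in $\Omega$, and which is transversal to the wall at both ends.

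\stat{Lemma 5.5}{Let $[y,y']$ be a chord. Suppose that (a) $y'$ is dark, or that (b) the chord meets $\omega'$. Then $y$ is dark.}

Proof .- In case (a), choose a rational ball $B'$ such that $y'\in F(B')$ and $p'_{B'}(u_j)$ is negligible, and put $p=p'_{B'}$. In case (b), put $p=p_B$.

\medskip

\emph{Step 1. The cone.} For $z\in\partial\Omega$ near $y$, take orthonormal coordinates $x=(x',x_3)$ with origin $z$ such that $y'=(0,0,l)$, $l>0$. By transversality we can choose small numbers $\delta,\vartheta>0$ and an interval $I\Subset(0,l-\delta)$ such that, uniformly for $z$ in a neighborhood of $y$, the cone
\[
\Sigma=\{|x'|\leq\vartheta x_3,\ 0<x_3\leq l+\delta\}
\]
has the following properties. Its points with $x_3\leq l-\delta$ lie in $\Omega$, at distance at least $cx_3$ from the wall. Its points with $x_3\geq l+\delta/2$ lie outside $\overline\Omega$. In case (a), $\Sigma\cap\partial\Omega\Subset F(B')$. In case (b), $\Sigma\cap\{x_3\in I\}\subset\omega'$. Fix $\rho_o>0$ such that $\Sigma\cap\{x_3\geq\inf I\}$ does not meet $B(y,4\rho_o)$, and take the neighborhood inside $B(y,\rho_o)$.

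Suppose that $y$ is not dark. After passing to a subsequence, there are points $z=z_j$ in this neighborhood and a constant $a$ such that
\begin{equation}
|H_j(z)|\geq\lambda_j^{-a}. \tag{5.2.1}
\end{equation}
We drop the index $j$. Put $R=A\lambda^{-1}\log\lambda$, where $A\geq1$ will be fixed in Step 4.

\medskip

\emph{Step 2. A beam in the cone.} For $x_3>0$ define
\[
d=\sqrt{|x'|^2+(x_3-iR)^2}=d_1-id_2,\quad d_1,d_2>0,\qquad\Phi=\frac{e^{i\lambda d-\lambda R}}{d}.
\]
Then $(\Delta+\lambda^2)\Phi=0$. With $\mathbf e=(1,0,0)$, the field $U$ given by $E_U=\lambda^{-1}\curl(\Phi\mathbf e)$ and $H_U=\lambda^{-1}\curl E_U$ satisfies $\CC U=\lambda U$. From $d_1d_2=Rx_3$ and $d_1^2-d_2^2=|x|^2-R^2$ we get
\begin{equation}
R^2-d_2^2=\frac{|x'|^2d_2^2}{d_2^2+x_3^2}. \tag{5.2.2}
\end{equation}
Hence $d_2\leq R$ and $|d|\geq d_1\geq x_3$. On $\Sigma\cap\{x_3\geq R\}$ it follows that
\[
|U|+\lambda^{-1}|\nabla U|\leq C\lambda e^{\lambda(d_2-R)} .
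\]
If in addition $|x'|\geq\vartheta x_3/2$, then (5.2.2) gives $d_2^2(1+\vartheta^2/8)\leq R^2$. At such points
\begin{equation}
|U|\leq C\lambda^{1-\eta A}, \tag{5.2.3}
\end{equation}
where $\eta>0$ depends only on $\vartheta$.

We use three smooth cut-off functions with values in $[0,1]$. The function $\chi_0(x_3)$ decreases from $1$ to $0$ on $I$. The function $\chi_1(x'/x_3)$ equals $1$ for $|x'|\leq\vartheta x_3/2$ and vanishes for $|x'|\geq\vartheta x_3$. The function $\chi_2(x_3/R)$ increases from $0$ to $1$ for $R\leq x_3\leq2R$. Then $\Psi=\chi_0\chi_1\chi_2U$ belongs to $C_c^\infty(\Omega)^6$, and (5.2.3) gives
\begin{equation}
(\CC-\lambda)\Psi=f_0+f_2+O(\lambda^{2-\eta A}),\qquad f_0=\chi_1[\CC,\chi_0]U,\quad f_2=\chi_1[\CC,\chi_2]U . \tag{5.2.4}
\end{equation}
On the support of $f_0$ we have $\nabla d=\hat x+O(R)$, where $\hat x=x/|x|$. So $E_U=i\Phi(\hat x\times\mathbf e+o(1))$ and $H_U=i\hat x\times E_U+o(|\Phi|)$ there, and
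\[
\Ima(E_U\times\overline{H_U})=-|\Phi|^2\left(|\hat x\times\mathbf e|^2\hat x+o(1)\right).
\]
The third component of this vector has a constant sign. By (5.2.2), $|\Phi|\geq c$ when $x_3\in I$ and $|x'|\leq1/\lambda$. Consequently
\begin{equation}
|\Ima\langle\Psi,f_0\rangle|=2\left|\int\chi_1^2\chi_0\chi_0'\,\Ima(E_U\times\overline{H_U})_3\right|\geq c\lambda^{-2}. \tag{5.2.5}
\end{equation}

\medskip

\emph{Step 3. A field emitted from the region where $u$ is negligible.} For $v\in D(\CC)$, set in case (a)
\[
\Psi_1=(1-\chi_0)\chi_1U\,1_\Sigma,\qquad\ell(v)=\int_{\partial\Omega}\nu\cdot(H_v\times\overline{E_{\Psi_1}}),
\]
and in case (b)
\[
\Psi_1=0,\qquad\ell(v)=\langle v,f_0\rangle .
\]
The field $\Psi_1$ is smooth on $\overline\Omega$, and the boundary integral is invariant under pull-back. So in both cases $|\ell(v)|\leq C\lambda^2p(v)$. In particular $\ell(u)$ is negligible. Put
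\[
\mu=\lambda+|\ell(u)|^{1/2}+e^{-\lambda}.
\]
Then $\mu-\lambda$ is positive and negligible, and by (3.4) $\mu$ is not an eigenvalue. Let $f=-(\CC-\mu)\Psi_1$ in case (a) and $f=f_0$ in case (b). In both cases $f=f_0+O(\lambda^{2-\eta A})$. We define
\[
w_0=(\CC-\mu)^{-1}f,\qquad w=w_0+\Psi_1 .
\]
In $B(y,4\rho_o)$, $w=w_0$ is a solution of frequency $\mu$. By (2.1.1),
\begin{equation}
\langle(\CC-\mu)v,w\rangle=\ell(v)\qquad\forall v\in D(\CC). \tag{5.2.6}
\end{equation}
Taking $v=u$, we see that $\langle u,w\rangle=\ell(u)/(\lambda-\mu)$ is negligible. Taking $v=(\CC-\mu)^{-1}(w-\langle w,u\rangle u)$ and using (3.4), we then obtain
\begin{equation}
\|w\|+\|w_0\|\leq C\lambda^{N+3}, \tag{5.2.7}
\end{equation}
where $N$ is the exponent in (3.4). It does not depend on $A$.

\medskip

\emph{Step 4. The field $w$ is not small near $z$.} We have $\langle(\CC-\mu)\Psi,w_0\rangle=\langle\Psi,f\rangle$. By (5.2.4) and (5.2.7), this gives
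\[
\langle f,w_0\rangle+\langle f_2,w_0\rangle=\langle\Psi,f_0\rangle+O(\lambda^{N+5-\eta A}).
\]
The first term is real because $\CC$ is self-adjoint. We fix $A$ such that $\eta A\geq N+8$ and take imaginary parts. By (5.2.5), $|\langle f_2,w\rangle|\geq c\lambda^{-2}$. Since $|f_2|\leq C\lambda^2$, there is a point $x_*$ such that
\begin{equation}
|w(x_*)|\geq\lambda^{-4},\qquad|x_*-z|\leq3R,\qquad\operatorname{dist}(x_*,\partial\Omega)\geq cR . \tag{5.2.8}
\end{equation}

\medskip

\emph{Step 5. The contradiction.} Let $\|Y\|_{H^K}\leq1$, with $Z_{|\overline\Omega}$ supported in $B(y,3\rho_o)$. We take $v=\dot u$ in (5.2.6). By (5.1),
\[
\lambda\langle S_Zu,w\rangle=\ell(\dot u)-\dot\lambda\langle u,w\rangle+(\mu-\lambda)\langle\dot u,w\rangle .
\]
The three terms on the right are negligible by Proposition 5.1 (ii). Let $w'$ be the real or the imaginary part of $w$, chosen so that $|w'(x_*)|\geq\lambda^{-4}/2$. By (2.2.1) and (5.2.7), $w'$ is tempered in $C^{\alpha-1}(\Omega\cap B(y,3\rho_o))$. By (2.3.2) and Lemma 5.4 (ii), $Q(u,w')$ is negligible on $\partial\Omega\cap B(y,5\rho_o/2)$. By Proposition 5.2, $|H_u||H_{w'}|$ is negligible on $\partial\Omega\cap B(y,2\rho_o)$.

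On the other hand, (5.2.1) and (5.2.8) allow us to apply Proposition 5.3 to $u$ and $w'$, divided by a fixed power of $\lambda$. It shows that this product is not negligible. This completes the proof.

\subsection{End of the proof}

The set of dark points is open in $\partial\Omega$. By Sard's theorem, almost every line through a given point of $\omega'$ is transversal to the wall. Hence some chord meets $\omega'$, and by Lemma 5.5 there is a dark point.

Let $y$ be a limit of dark points. By Sard's theorem again, there is a chord $[y,y']$. For $z\in\partial\Omega$ close to $y$, $[z,y']$ is still a chord. Choosing $z$ dark and applying Lemma 5.5 twice, we find that $y'$ is dark, and then that $y$ is dark.

Since the wall is connected, all its points are dark. By compactness, $\sup_{\partial\Omega}|H_j|$ is negligible, which contradicts Lemma 5.4 (i). This proves (3.5).

\section{Proof of Proposition 5.1}

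\subsection{A family of compact operators}

It suffices to work on the convex set $\OO_\theta=\{\sup|DX|\leq\theta\}$ for each rational $\theta<1$. In this section $\CC$ acts on $\Omega_o$, $P$ is the orthogonal projection on its range, and $\sa$ is given by (2.3.1) with $F=id+X$. On the real fields in the range of $\CC$ we define
\[
\mathsf B=(P\sa^{-1}P)^{-1/2},\qquad T=\mathsf B\,\CC^{-1}\mathsf B .
\]
The operator $T$ is compact and self-adjoint. It depends analytically on $X\in C^1$, and its first two derivatives are bounded on $\OO_\theta$, as are those of $\mathsf B^{\pm1}$ and $\sa^{\pm1}$.

The relation $F^*u=\sa^{-1}\mathsf B\varphi$ is an isometry between the solutions of $T\varphi=\lambda^{-1}\varphi$ and the eigenmodes of $\Omega$ of frequency $\lambda$. Indeed it gives $PF^*u=\mathsf B^{-1}\varphi$, so that (2.3.1) reads $\mathsf B^{-1}\varphi=\lambda\CC^{-1}\mathsf B\varphi$. Thus the positive eigenvalues of $T$ are $m_j=1/\lambda_j$. By the min-max principle they are comparable to $j^{-1/3}$, uniformly on $\OO_\theta$.

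Let a dot denote the derivative in the direction $Y$. We have
\[
\dot T=\dot{\mathsf B}\mathsf B^{-1}T+T\mathsf B^{-1}\dot{\mathsf B},\qquad
\dot{\mathsf B}\mathsf B^{-1}+\mathsf B^{-1}\dot{\mathsf B}=\mathsf BP\sa^{-1}\dot\sa\,\sa^{-1}P\mathsf B .
\]
So, if $\varphi_j$ corresponds to $u_j$,
\begin{equation}
\langle\dot T\varphi_j,\varphi_k\rangle=m_j\langle S_Zu_j,u_k\rangle+O\left(|m_j-m_k|\,\|Y\|_{C^1}\right). \tag{6.1.1}
\end{equation}

We shall use two simple facts. First, $\|e_i\|_{C^1}\leq Ci^{-5/3}$. Hence, if $Y=\sum y_ie_i$ and $\|Y\|_{H^K}\leq1$,
\begin{equation}
\sum_{i\leq n}|y_i|\leq n^{1/2},\qquad\Big\|\sum_{i>n}y_ie_i\Big\|_{C^1}\leq Cn^{-1}. \tag{6.1.2}
\end{equation}
Second, conditionally on all the $g_k$ with $k\neq i$, $X$ moves on a line $X'+te_i$ with $t$ Gaussian. To bound the expectation on $\OO_\theta$ of a non-negative function, it is therefore enough to bound its integral in $t$, uniformly over the intervals $I$ of length at most one on which $X'+te_i\in\OO_\theta$.

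\subsection{Proof of (i)}

Put $\delta_j=m_j-m_{j+1}$. Let $D_{ij}$ be the supremum of
\[
\langle\dot T\varphi,\varphi'\rangle^2+\left(\langle\dot T\varphi,\varphi\rangle-\langle\dot T\varphi',\varphi'\rangle\right)^2,\qquad Y=e_i,
\]
over the orthonormal pairs $(\varphi,\varphi')$ of eigenvectors associated with $m_j$ and $m_{j+1}$. We claim that on each interval $I$ as above, and for every $\epsilon>0$,
\begin{equation}
\int_ID_{ij}\,1_{\{\delta_j\leq\epsilon\}}\,dt\leq Cj\epsilon . \tag{6.2.1}
\end{equation}

The sum $s_j=m_1+\cdots+m_j$ is the maximum of $\operatorname{tr}(\Pi T)$ over the orthogonal projections $\Pi$ of rank $j$. Hence $|\dot s_j|\leq Cj$, and $s_j+Cjt^2$ is convex. So the total variation of $\dot s_j$ on $I$ is at most $Cj$. The same is true of $\dot\delta_j$, because $\delta_j=2s_j-s_{j-1}-s_{j+1}$. An integration by parts gives
\begin{equation}
\int_I\dot\delta_j^{\,2}\,1_{\{\delta_j\leq\epsilon\}}\,dt=\int_I\dot\delta_j\,\frac d{dt}\min(\delta_j,\epsilon)\,dt\leq Cj\epsilon . \tag{6.2.2}
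\end{equation}

By analytic perturbation theory \cite{Ka}, the multiplicities of $m_j$ and $m_{j+1}$ are locally constant outside a discrete set of $t$. Outside this set, the compression of $\dot T$ to each of the two eigenspaces is scalar, equal to the derivative of the eigenvalue. If $\delta_j=0$, this gives $D_{ij}=0$. If $\delta_j>0$, let $\Pi$ be the spectral projection associated with $m_1,\dots,m_j$. The second order perturbation formula gives
\[
\ddot s_j=\operatorname{tr}(\Pi\ddot T)+2\sum_{k\leq j}\left\langle(m_k-T)^{-1}(1-\Pi)\dot T\varphi_k,(1-\Pi)\dot T\varphi_k\right\rangle\geq-Cj+\frac{2\langle\dot T\varphi,\varphi'\rangle^2}{\delta_j},
\]
since each term of the sum is non-negative and we may take $\varphi_j=\varphi$. Thus
\[
D_{ij}\leq\delta_j\left(|\ddot s_j|+Cj\right)+\dot\delta_j^{\,2}
\]
almost everywhere, and (6.2.1) follows from (6.2.2).

Let $N$ be an integer. By (6.2.1) and Markov's inequality, the probability that $X\in\OO_\theta$, $\delta_j\leq j^{-3N-3}$ and $D_{ij}>j^{-2N}$ for some $i\leq j^N$ is at most $Cj^{-2}$. By the Borel--Cantelli lemma, almost surely, for each $N$ this happens only for finitely many $j$.

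Now suppose that $\delta_j$ is negligible along an infinite set. By (6.1.2) with $n=j^N$, both $\langle\dot T\varphi_j,\varphi_{j+1}\rangle$ and $\langle\dot T\varphi_j,\varphi_j\rangle-\langle\dot T\varphi_{j+1},\varphi_{j+1}\rangle$ are $O(j^{-N/2})$, uniformly in $Y$. Since $N$ is arbitrary, (6.1.1) gives the first assertion. We have also seen that, almost surely, $\delta_j=0$ implies $D_{ij}=0$ for all $i$. This gives the second assertion.

\subsection{Proof of (ii)}

Put $v_j=F^*u_j=\sa^{-1}\mathsf B\varphi_j$. We regard $p$ as a seminorm applied to $v_j$; it is then independent of $X$. Suppose that $m_j$ is simple and at distance at least $j^{-N}/2$ from the rest of the spectrum of $T$. The Riesz formula for the eigenprojection and the equation $\CC v_j=\lambda_j\sa v_j$ give
\begin{equation}
|\dot\lambda_j|+\|\dot v_j\|_{D(\CC)}\leq Cj^{N+2}\|Y\|_{C^1},\qquad\|\ddot v_j\|_{D(\CC)}\leq Cj^{2N+2}\|Y\|^2_{C^1}. \tag{6.3.1}
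\end{equation}
Consider the event that $X\in\OO_\theta$, that $m_j$ is simple and at distance at least $j^{-N}$ from the rest of the spectrum, and that
\[
p(v_j)\leq j^{-5N-4},\qquad p(\dot v_j)\geq j^{-N}\quad\text{for }Y=e_i .
\]
Let $t$ and $t+h$ be two points of this event on a line $X'+te_i$, with $|h|\leq cj^{-3N-2}$ and $c$ small. The estimates (6.3.1) hold between them. By Taylor's formula,
\[
2j^{-5N-4}\geq p\big(v_j(t+h)-v_j(t)\big)\geq\tfrac12|h|j^{-N},
\]
so $|h|\leq4j^{-4N-4}$. The event therefore has probability at most $Cj^{-N-2}$. We sum over $i\leq j^N$ and apply the Borel--Cantelli lemma, for each $N$ and each of the countably many seminorms $p$.

Finally, suppose that (3.4) holds and that $p(v_j)$ is negligible along an infinite set. For large $j$, (6.3.1) holds with some exponent $N_o$, which gives the tempered bounds. For each $N\geq N_o$ and each large $j$ in the set, we have $p(\dot v_j)\leq j^{-N}$ for $Y=e_i$, $i\leq j^N$. By (6.1.2),
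\[
p(\dot v_j)\leq j^{-N/2}+Cj^{N_o+2-N}\qquad\text{for }\|Y\|_{H^K}\leq1 .
\]
Since $N$ is arbitrary, the proof is complete.

\section{Proof of Proposition 5.2}

\subsection{Roughness of the wall}

Take finitely many smooth charts $\kappa$ which map $\{x_3>0\}$ locally onto $\Omega_o$. In each chart take a compact set $\mathcal K\subset\{x_3=0\}$, in such a way that the sets $\kappa(\mathcal K)$ cover $\partial\Omega_o$. Let $G$ be $F\circ\kappa$ multiplied by a fixed cut-off function equal to one near $\mathcal K$. We identify $\{x_3=0\}$ with $\R^2$. Let $\mathcal S_o$ be the space of real functions $k$ on $\R^2$ with $\widehat k\in C_c^\infty(\R^2\setminus\{0\})$. All their moments vanish.

\stat{Lemma 7.1}{For each non-empty open symmetric cone in $\R^2$ there exist $k_1,\dots,k_m\in\mathcal S_o$, with Fourier transforms supported in this cone, such that almost surely the following holds. For all small enough $r\in2^{-\mathbb N}$, all $z\in\mathcal K$ and all unit vectors $n\in\R^3$,
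\begin{equation}
\max_{l\leq m}\left|\int_{\R^2}k_l(x')\,n\cdot G(z+rx')\,dx'\right|\geq r^{\alpha+1/4}. \tag{7.1.1}
\end{equation}}

Proof .- Take $m=40K$ and any linearly independent $k_l$. Choose $b_l\in C_c^\infty(\R^3)$ such that $\int k_l(x')b_{l'}(x',0)dx'=\delta_{ll'}$. For fixed $(r,z,n)$, the $m$ integrals in (7.1.1) form a Gaussian vector. The field $Y_l=b_l((\kappa^{-1}(\cdot)-z)/r)\,n$ satisfies
\[
\|Y_l\|_{H^K}\leq Cr^{3/2-K}=Cr^{-\alpha-1/8},
\]
and adding it to $X$ translates our vector by the $l$-th basis vector of $\R^m$. The standard deviation of a linear functional of $X$ is $\tau$ times its norm on $H^K$. Hence the covariance matrix is at least $cr^{2\alpha+1/4}I$. So the probability that the $m$ integrals are all bounded by $2r^{\alpha+1/4}$ is at most $Cr^{m/8}=Cr^{5K}$.

We apply this to the $O(r^{-4K})$ points of an $r^K$-net in $(z,n)$ and use the Borel--Cantelli lemma. The integrals are Lipschitz in $(z,n)$, with a constant $C\|G\|_{C^1}$ which is almost surely finite. Since $K>\alpha+1/4$, the lemma follows.

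\bigskip

We now fix $X\in\OO\cap C^\alpha$ such that Lemma 7.1 holds in each chart and for every cone bounded by rational directions.

\subsection{The fields near a point of the wall}

Let $y=G(z)\in\partial\Omega\cap V$, with $z\in\mathcal K$. We use direct orthonormal coordinates with origin $y$ and third axis $-\nu(y)$, and we set
\begin{equation}
\Gamma(x)=G(z+Lx),\qquad L=DG(z)^{-1},\qquad s(x')=\Gamma_3(x',0). \tag{7.2.1}
\end{equation}
The matrix $L$ preserves the plane $\{x_3=0\}$ and the upper half-space. So $\Gamma$ is a $C^\alpha$ chart of $\Omega$ near $y$, with $\Gamma(0)=0$ and $D\Gamma(0)=I$. All the bounds below are uniform in $y$.

We keep the names $E,H$ for the Cartesian components of the fields composed with $\Gamma$, multiplied by a cut-off function of small support equal to one near $0$. The boundary conditions give
\[
E(0)=(0,0,e),\qquad H(0)=(h,0),\qquad e\in\R,\ h\in\R^2 .
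\]

Let $\PP_\beta$ be the class of bounded functions of the form ``polynomial $+\,O(|x|^\beta)$'', with uniform constants. It contains $C^\beta$. We use two product rules. If $f\in\PP_{\alpha-1}$, $f(0)=0$ and $g\in\PP_{\alpha-2}$, then $fg\in\PP_{\alpha-1}$. If $f,g\in\PP_{\alpha-1}$ and $f(0)=g(0)=0$, then $fg\in\PP_\alpha$.

For functions on $\R^2$ we write $f\equiv g$ if
\[
\left|\int k(x')(f-g)(rx')\,dx'\right|\leq C_kr^\alpha\qquad\forall k\in\mathcal S_o,\ r\in(0,1],
\]
where $C_k$ is bounded when $\widehat k$ stays in a bounded subset of $C_c^\infty(\R^2\setminus\{0\})$. The functions of $\PP_\alpha$ are $\equiv0$. The relation is preserved by the Riesz transforms $\mathcal R_a=\partial_a|D|^{-1}$, $a=1,2$, acting by transposition on $k$.

Let $\mathcal V$ be $E$ or $H$. By the chain rule, $\dv\mathcal V$ and $\curl\mathcal V$ differ near $0$ from the physical divergence and curl, composed with $\Gamma$, by products of $D\Gamma-I$ with functions of class $C^{\alpha-2}$. Hence they belong to $\PP_{\alpha-1}$. For $k\in\mathcal S_o$, the function $\mathbf k=e^{-x_3|D|}k$ is harmonic and rapidly decreasing in the half-space, and its moments in $x'$ vanish at each height. We integrate the identity
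\[
\partial_a(\mathcal V\cdot\nabla\mathbf k)-\dv\left(\mathcal V_a\nabla\mathbf k+\mathcal V\,\partial_a\mathbf k\right)=\sum_{i=1}^3(\partial_a\mathcal V_i-\partial_i\mathcal V_a)\,\partial_i\mathbf k-(\dv\mathcal V)\,\partial_a\mathbf k
\]
over the half-space, with $\mathcal V(r\cdot)$ in place of $\mathcal V$. The right-hand side contributes $O(r\cdot r^{\alpha-1})$. We get
\[
\int\left(\mathcal V_a(rx',0)\,|D|k-\mathcal V_3(rx',0)\,\partial_ak\right)dx'=O(r^\alpha).
\]
Since $\mathcal R_1^2+\mathcal R_2^2=-1$, this means that on $\{x_3=0\}$
\begin{equation}
\mathcal V_a\equiv-\mathcal R_a\mathcal V_3,\qquad\mathcal V_3\equiv\mathcal R_1\mathcal V_1+\mathcal R_2\mathcal V_2 . \tag{7.2.2}
\end{equation}

The boundary conditions are $E\cdot\partial_a\Gamma=0$ and $H\cdot(\partial_1\Gamma\times\partial_2\Gamma)=0$. We expand each factor around its value at $0$ and use the second product rule. This yields $E_a\equiv-e\,\partial_as$ and $H_3\equiv h\cdot\nabla s$. By (7.2.2),
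\begin{equation}
E_3\equiv e\,|D|s,\qquad H_a\equiv-\mathcal R_a(h\cdot\nabla s). \tag{7.2.3}
\end{equation}

\subsection{Key inequality}

The field $u'$ satisfies (7.2.3) with its own constants $e',h'$. Expanding $Q(u,u')$ in the same way, we obtain
\begin{equation}
Q(u,u')\equiv2\,q(D)|D|s,\qquad q(\xi)=\frac{(h\cdot\xi)(h'\cdot\xi)}{|\xi|^2}-ee' . \tag{7.3.1}
\end{equation}
On the unit circle, $q$ is an even trigonometric polynomial of degree two whose oscillation is $|h||h'|$. Hence $q_*=\max|q|\geq|h||h'|/2$, and $|q|\geq q_*/2$ on a symmetric cone of fixed aperture. We may suppose that $q_*>0$.

Let $L'$ be the restriction of $L$ to the plane. Since $L'$ and its inverse are bounded, one cone of a fixed finite family of rational c/ones is mapped into the preceding cone by the transpose of $L'$. We apply Lemma 7.1 to it, with $n=-\nu(y)$. For each small $r\in2^{-\mathbb N}$ there is an index $l$ such that $k_*=|\det L'|\,k_l\circ L'$ satisfies
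\[
\left|\int k_*(x')s(rx')\,dx'\right|\geq r^{\alpha+1/4}.
\]
The Fourier transform of $k=q_*\,(q(D)|D|)^{-1}k_*$ stays in a bounded subset of $C_c^\infty(\R^2\setminus\{0\})$. Testing (7.3.1) with $k$, we find
\[
q_*\,r^{\alpha-3/4}\leq C\sup_{\partial\Omega\cap V'}|Q(u,u')|+Cr^\alpha .
\]
So $|H(y)||H'(y)|\leq C(r^{-\alpha}\sup|Q|+r^{3/4})$ for all small dyadic $r$. Optimizing in $r$ gives (5.2).

\section{Proof of Proposition 5.3}

For a solution $u=(E,H)$ and $y\in\partial\Omega$, put
\[
M(y,\rho)=\sup_{\Omega\cap B(y,\rho)}|u|,\qquad W(y,\rho)=\sup_{\partial\Omega\cap B(y,\rho)}|H| .
\]
We shall use the inequalities (A1) and (A2) of the Appendix. The argument is not affected if a frequency is moved in $[\lambda,\lambda+1]$, so we denote both frequencies by $\lambda$.

\subsection{A disc on which the solution is rarely small}

\stat{Lemma 8.1}{There exist $C_1,\varepsilon_o>0$, depending only on $\Omega$, with the following property. Let $a\geq1$, $0<A\leq a$ and $0<\varepsilon\leq\varepsilon_o$. Let $\lambda$ be large enough in terms of these numbers, and put $\rho=A\lambda^{-1}\log\lambda$. Let $u$ be a real solution of frequency $\lambda$ in $B(y,4\rho)$, with $|u|\leq1$ and $W(y,\rho)\geq\lambda^{-a}$. Then there is a disc
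\[
\mathcal D=\partial\Omega\cap B(z,\rho_1)\subset B(y,3\rho),\qquad z\in\partial\Omega,\quad\rho_1=(\varepsilon/a)^{C_1}\rho,
\]
on which $|H|\geq\lambda^{-a-1}$ outside a set of area at most $C_1e^{-1/(C_1\varepsilon)}|\mathcal D|$.}

Proof .- We first find a ball in which $u$ is not much larger than at the center. Let $n=\lceil C_2a/\varepsilon\rceil$, with $C_2$ a large constant, and $\delta=\rho/n$. Since $\lambda^{-a}\leq W(y,\rho)\leq W(y,2\rho)\leq1$, there is $r\in[\rho,2\rho-\delta]$ such that $W(y,r+\delta)\leq\lambda^{a/n}W(y,r)$. Let $z$ be a point of the closed ball at which $W(y,r)$ is attained. Then
\[
|H(z)|\geq\lambda^{-a},\qquad W(z,\delta)\leq W_*:=\lambda^{a/n}|H(z)| .
\]
Put $M_i=M(z,4^{-i}\delta)/W_*$. For each fixed $i$ and large $\lambda$, (A2) gives
\[
M_i\leq Ce^{C4^{-i}\lambda\delta}M_{i-1}^{1-\beta}.
\]
We also have $M_0\leq\lambda^a$ and $\lambda\delta\leq(a/n)\log\lambda$. Hence $M_i\leq C\lambda^{Ca/n+a(1-\beta)^i}$. We fix $C_2$ large and take $i$ of the order of $\log(a/\varepsilon)$. We conclude that, for a constant $C_3$,
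\begin{equation}
M:=M(z,4\rho')\leq\lambda^\varepsilon|H(z)|\quad\text{and}\quad\lambda\rho'\leq\varepsilon\log\lambda\qquad\text{if }\rho'\leq(\varepsilon/a)^{C_3}\rho . \tag{8.1.1}
\end{equation}
In what follows $\rho'$ is such a radius, with $\rho'/\rho$ independent of $\lambda$.

Next we approximate $H$ by an analytic function. Take orthonormal coordinates with origin $z$, third axis $-\nu(z)$ and first axis along $H(z)$. Flatten the wall by a chart $\Gamma$ with $\Gamma(0)=0$ and $D\Gamma(0)=I$. Let $v$ be the first Cartesian component of $H\circ\Gamma$. On the image of the half-ball $|x|<3\rho'$ we have $|\nabla^mu|\leq C\lambda^mM$ for $m\leq2$, by (2.2.1). Therefore
\[
(\Delta+\lambda^2)v=O(\rho'\lambda^2M).
\]
On the wall we use the equation $\partial_3H_1=\partial_1H_3+\lambda E_2$. The boundary conditions give $E_2=O(\rho'M)$ and, after one tangential differentiation, $\partial_1H_3=O(\rho'\lambda M)$. So $\partial_3v=O(\rho'\lambda M)$ on $\{x_3=0\}$.

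We extend $v$ evenly. We then subtract the convolution of the above volume and surface sources with a real fundamental solution of $\Delta+\lambda^2$, which is $O(1/|x|)$. This gives a solution $\tilde v$ of $(\Delta+\lambda^2)\tilde v=0$ in the ball $|x|<3\rho'$ such that
\begin{equation}
|v-\tilde v|\leq C\rho'(\lambda\rho')^2M\leq\lambda^{-1/2}|H(z)| . \tag{8.1.2}
\end{equation}

The function $\tilde v(x)e^{\lambda t}$ is harmonic in four variables. So $\tilde v$ extends holomorphically to a complex ball of radius $5c_1\rho'$, with $c_1>0$ an absolute constant. On this ball, by (8.1.1) and (8.1.2),
\[
|\tilde v|\leq Ce^{C\lambda\rho'}M\leq\lambda^{C\varepsilon}|\tilde v(0)| .
\]
We recall \cite[Lemma 1]{Ko}. If $\phi$ is holomorphic for $|\zeta|<5$, $|\phi(0)|\geq1$ and $|\phi|\leq\Lambda$, then for every set $S\subset[0,1]$ of positive measure
\[
\sup_{[0,1]}|\phi|\leq(C/|S|)^{\log\Lambda/\log2}\sup_S|\phi| .
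\]
We apply this to $\tilde v/\tilde v(0)$ on each radius of the disc $\{|x'|<c_1\rho',\ x_3=0\}$. The part of the radius where $|\tilde v|\leq\lambda^{-1/4}|\tilde v(0)|$ has relative length at most $Ce^{-c/\varepsilon}$. On the remaining part, $|v|\geq\lambda^{-a-1}$ by (8.1.2). We take $\rho_1=c_1\rho'/2$ and choose $C_1$ large. This completes the proof.

\subsection{End of the proof}

We may suppose that $a\geq A$. The constants may now depend on $a$ and $A$, but not on $\varepsilon$.

We apply Lemma 8.1 to $u$ at the point $z$, with a small $\varepsilon$. We obtain a disc $\mathcal D\subset B(z,3R)$, with center $z_1$ and radius $\theta R$, where $\theta=(\varepsilon/a)^{C_1}$. On $\mathcal D$ we have $|H_u|\geq\lambda^{-a-1}$ outside a set of relative area $C_1e^{-1/(C_1\varepsilon)}$.

The point $x_*$ can be joined to a ball of radius $c\theta R$ contained in $\Omega\cap B(z_1,\theta R/6)$ by a chain of at most $C\log(2/\theta)$ overlapping balls, whose quadruples lie in $\Omega$ and whose radii are at most $R$. We apply (A1) to $w$ along this chain, and then (A2). Since $e^{C\lambda R}=\lambda^{CA}$, we get
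\[
\sup_{\partial\Omega\cap B(z_1,\theta R/3)}|H_w|\geq\lambda^{-a'},\qquad a'=C\theta^{-C}.
\]

We now apply Lemma 8.1 to $w$ at the point $z_1$, with $a'$ and $\theta A/3$ in place of $a$ and $A$, and with a fixed small $\varepsilon'$. This gives a disc $\mathcal D'\subset\mathcal D$, on half of which $|H_w|\geq\lambda^{-a'-1}$, such that
\[
|\mathcal D'|\geq c\,(\varepsilon'/a')^{2C_1}|\mathcal D|\geq c\,\varepsilon^C|\mathcal D| .
\]
For $\varepsilon$ small enough, $c\varepsilon^C/2>C_1e^{-1/(C_1\varepsilon)}$. Then both lower bounds hold at some point of $\mathcal D'$. Proposition 5.3 follows with $b=a+a'+2$.

\section*{Appendix}

We prove here the two inequalities used in Section 8.

\stat{Lemma A}{There exist $C>0$ and $\beta\in(0,1)$, depending only on the $C^\alpha$ domain $\Omega$, with the following properties. If $(\Delta+\lambda^2)v=0$ in $B(x,4r)$, then
\begin{equation}
\sup_{B(x,2r)}|v|\leq Ce^{C\lambda r}\Big(\sup_{B(x,r)}|v|\Big)^\beta\Big(\sup_{B(x,4r)}|v|\Big)^{1-\beta}. \tag{A1}
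\end{equation}
If $y\in\partial\Omega$, $1/\lambda\leq\rho\leq1/C$ and $u$ is a solution of frequency $\lambda$ in $B(y,4\rho)$, then
\begin{equation}
M(y,\rho)\leq Ce^{C\lambda\rho}\,W(y,2\rho)^\beta M(y,4\rho)^{1-\beta}. \tag{A2}
\end{equation}}

Proof .- The inequality (A1) is the three balls theorem for the harmonic function $v(x)e^{\lambda t}$.

To prove (A2), put $M=M(y,4\rho)$, $W=W(y,2\rho)$ and $\delta=W^{1/3}M^{2/3}$. On the wall, $E=\lambda^{-1}(\nu\cdot\curl H)\nu$. The equations also express the normal derivatives of $E$ and $H$ in terms of $\lambda u$ and of tangential derivatives. Hence $|u|+\lambda^{-1}|\nabla u|$ is bounded on the wall by $C\sum_{m\leq2}\lambda^{-m}|\nabla^m_{\partial\Omega}H|$. By (2.2.1), $|\nabla^mu|\leq C\lambda^mM$ in $\Omega\cap B(y,2\rho)$ for $m\leq3$. Interpolating on discs of radius $1/(2\lambda)$, we get
\[
|u|+\lambda^{-1}|\nabla u|\leq C\delta\qquad\text{on }\partial\Omega\cap B(y,3\rho/2).
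\]
The single and double layer Helmholtz potentials of the Cauchy data of $u$ on this piece of the wall are therefore bounded by $C\lambda\rho\delta$. We correct $1_\Omega u$ by these potentials so as to cancel its jumps. This gives a solution of $(\Delta+\lambda^2)v=0$ in the whole ball $B(y,3\rho/2)$, with $|v-1_\Omega u|\leq C\lambda\rho\delta$.

In particular $|v|\leq C\lambda\rho M$ in this ball, and $|v|\leq C\lambda\rho\delta$ on a ball of radius $c\rho$ contained in $B(y,\rho)\setminus\overline\Omega$. A bounded number of applications of (A1) gives (A2), after decreasing $\beta$.

\begin{thebibliography}{CPSST}

\bibitem[A]{A} G. S. Alberti, H\"older regularity for Maxwell's equations under minimal assumptions on the coefficients, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem[ABDG]{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault, Vector potentials in three-dimensional non-smooth domains, Math. Methods Appl. Sci. 21 (1998).

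\bibitem[AL]{AL} N. Anantharaman and M. L\'eautaud, Sharp polynomial decay rates for the damped wave equation on the torus, with an appendix by S. Nonnenmacher, Anal. PDE 7 (2014).

\bibitem[BLR]{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, SIAM J. Control Optim. 30 (1992).

\bibitem[BCT]{BCT} C. Batty, R. Chill and Y. Tomilov, Fine scales of decay of operator semigroups, J. Eur. Math. Soc. 18 (2016).

\bibitem[BH]{BH} N. Burq and M. Hitrik, Energy decay for damped wave equations on partially rectangular domains, Math. Res. Lett. 14 (2007).

\bibitem[BZ]{BZ} N. Burq and M. Zworski, Geometric control in the presence of a black box, J. Amer. Math. Soc. 17 (2004).

\bibitem[CPSST]{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn and Y. Tomilov, Nonuniform stability of damped contraction semigroups, Anal. PDE 16 (2023).

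\bibitem[D]{D} G. A. Deschamps, Gaussian beam as a bundle of complex rays, Electron. Lett. 7 (1971).

\bibitem[DJN]{DJN} S. Dyatlov, L. Jin and S. Nonnenmacher, Control of eigenfunctions on surfaces of variable curvature, J. Amer. Math. Soc. 35 (2022).

\bibitem[H]{H} A. Hassell, Ergodic billiards that are not quantum unique ergodic, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. 171 (2010).

\bibitem[Ka]{Ka} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.

\bibitem[KN]{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa 4 (1977).

\bibitem[Ko]{Ko} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, Proc. Amer. Math. Soc. 129 (2001).

\bibitem[LSW]{LSW} D. Lafontaine, E. A. Spence and J. Wunsch, For most frequencies, strong trapping has a weak effect in frequency-domain scattering, Comm. Pure Appl. Math. 74 (2021).

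\bibitem[LZ]{LZ} P. D. Lamberti and M. Zaccaron, Shape sensitivity analysis for electromagnetic cavities, Math. Methods Appl. Sci. 44 (2021).

\bibitem[L]{L} G. Lebeau, \'Equation des ondes amorties, in Algebraic and Geometric Methods in Mathematical Physics, Kluwer, 1996.

\bibitem[M]{M} A. M. Micheletti, Perturbazione dello spettro dell'operatore di Laplace, in relazione ad una variazione del campo, Ann. Scuola Norm. Sup. Pisa 26 (1972).

\bibitem[NS]{NS} S. Nicaise and R. Schnaubelt, Maxwell equations with localized internal damping: strong and polynomial stability, Commun. Anal. Mech. (2025).

\bibitem[P1]{P1} K. D. Phung, Contr\^ole et stabilisation d'ondes \'electromagn\'etiques, ESAIM Control Optim. Calc. Var. 5 (2000).

\bibitem[P2]{P2} K. D. Phung, Polynomial decay rate for the dissipative wave equation, J. Differential Equations 240 (2007).

\bibitem[P3]{P3} K. D. Phung, Energy decay for Maxwell's equations with Ohm's law on partially cubic domains, arXiv:1102.2712.

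\bibitem[R]{R} S. O. Rice, Reflection of electromagnetic waves from slightly rough surfaces, Comm. Pure Appl. Math. 4 (1951).

\bibitem[U]{U} K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math. 98 (1976).

\bibitem[W]{W} M. Waurick, Block operator matrix techniques for stability properties of hyperbolic equations, arXiv:2603.12005.

\end{thebibliography}

\end{document}
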